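\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\df}{def}

\title[Essential $p$-dimension in characteristic $p$]{On the essential $p$-dimension of an algebraic group in characteristic $p$}
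\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a $p$-closed field and $G$ be an extension of a finite \'etale $p$-group $F$ by a torus. Reichstein and Scavia computed the essential $p$-dimension $\ed(G;p)$ when $\operatorname{char}(k)\neq p$ and $F$ is diagonalizable. We compute it when $\operatorname{char}(k)=p$, for every $F$:
\[ \ed(G;p)=\min\{\rho(G),\,\lambda(G)+1\}-\dim G. \]
Here $\rho(G)$ is the least dimension of a $p$-generically free representation, and $\lambda(G)$ is the least dimension of a representation on which $\Lie(G)$ acts faithfully. The method applies to every affine group scheme $G$ of finite type over any field of characteristic $p$. It reduces the computation of $\ed(G;p)$ exactly to the generic stabilizer $S$ of a certain subvariety $Z$ of a flag variety, and it shows that $\ed(G;p)$ equals $\dim Z-\dim G+\dim\Lie(S)$ or exceeds this number by one. We give applications to centralizers and to normalizers of maximal tori.
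\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $k$ be a $p$-closed field, i.e., a field all of whose finite extensions have $p$-power degree. Let
\begin{equation}\label{e.torus}
1\longrightarrow T\longrightarrow G\longrightarrow F\longrightarrow 1
\end{equation}
be an exact sequence of algebraic groups over $k$, with $T$ a torus and $F$ a finite \'etale $p$-group. A representation of $G$ is called $p$-faithful if its kernel is finite of order prime to $p$, and $p$-generically free if the same holds for the stabilizer of its generic point. Write $\eta(G)$ and $\rho(G)$ for the least dimensions of representations of these two kinds. Assuming that $\operatorname{char}(k)\neq p$, L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR2} proved that
\begin{equation}\label{e.lmmr}
\eta(G)-\dim G\leqslant \ed(G;p)\leqslant\rho(G)-\dim G,
\end{equation}
and conjectured that the second inequality is an equality. Reichstein and Scavia confirmed this for diagonalizable $F$, in the following form.

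\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{thm.RS}
Suppose that $\operatorname{char}(k)\neq p$ and $F$ is diagonalizable. Let $V$ be a $p$-faithful representation of dimension $\eta(G)$, with generic stabilizer $S_V$. Then
\[ \ed(G;p)=\rho(G)-\dim G=\eta(G)-\dim G+\operatorname{rank}_p(S_V). \]
\end{thm}

This paper is about the case $\operatorname{char}(k)=p$, which these results exclude. Two extremes are known. The formula $\ed(G;p)=\rho(G)-\dim G$ remains valid when $F=1$ \cite{LMMR1}. When $T=1$ and $F\neq1$, Reichstein and Vistoli \cite{RV} showed that $\ed(G;p)=1$, so that both the conjectured formula and the lower bound in \eqref{e.lmmr} break down. Our first theorem gives the answer for all $T$ and $F$. Let $\lambda(G)$ be the least dimension of a representation of $G$ on which $\Lie(G)$ acts faithfully.

\begin{thm}\label{thm.main}
Let $k$ be a $p$-closed field of characteristic $p$, not necessarily perfect. Let $G$ be as in \eqref{e.torus}, where $F$ is any finite \'etale $p$-group and $T$ is a torus or, more generally, a connected group scheme of multiplicative type. Then

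\smallskip
(a) $\ed(G;p)=\min\{\rho(G),\,\lambda(G)+1\}-\dim G$.

\smallskip
(b) Let $V$ be any representation of dimension $\lambda(G)$ on which $\Lie(G)$ acts faithfully. Its generic stabilizer $S_V$ is finite and \'etale, and
\[ \ed(G;p)=\lambda(G)-\dim G+\begin{cases}1&\text{if $p$ divides $|S_V|$,}\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}

The value of $\ed(G;p)$ is unaffected by passing to a $p$-closure of the base field and then to the preimage of a Sylow $p$-subgroup of $G/G^0$; cf.\ \cite[Lemma 4.1]{MR}. So Theorem~\ref{thm.main} covers all groups in characteristic $p$ whose connected component is of multiplicative type.

Most of the proof makes no use of the structure of $G$, and our second theorem is a formula of the same shape for an arbitrary affine group scheme $G$ of finite type. Choose an embedding $G\subset\GL_n$, and let $\Fl$ be the variety of complete flags in $k^n$. Consider the $G$-invariant closed subschemes $Z\subset\Fl$ such that the stack $[Z/G]$ is integral and the class of $Z$ in $\CH(\Fl)$ is not divisible by $p$. For example, $Z=\Fl$ qualifies. We call $Z$ \emph{minimal} if it has the least dimension among them. We will see that the generic gerbe of $[Z/G]$ is the classifying stack of a group $S$ of upper triangular matrices, defined over the function field $\kappa$ of $[Z/G]$. Thus $S$ is a form of the generic stabilizer of $G$ on $Z$.

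\begin{thm}\label{thm.general}
Let $k$ be any field of characteristic $p$, let $G\subset \GL_n$ be any closed subgroup scheme, and let $Z\subset\Fl$ be minimal. Then

\smallskip
(a) $\ed_k(G;p)=\dim Z-\dim G+\dim S+\ed_\kappa(S;p)$.

\smallskip
(b) $\ed_k(G;p)=\dim Z-\dim G+\dim\Lie(S)+\eps$, where $\eps\in\{0,1\}$.

\smallskip
(c) Let $U$ be the largest unipotent subgroup of $S$. If $U=1$, then $\eps=0$. If $U$ is \'etale and non-trivial, then $\eps=1$.
\end{thm}

When $U$ is not \'etale, part (a) shows that $\eps$ depends only on $S$, but we do not have a closed formula for it.

Earlier computations in characteristic $p$ treat particular families, such as orthogonal groups \cite{BC}, spin groups \cite{To} and split groups of type $A$ \cite{Ba}. For general $G$ there is the lower bound $\dim\Lie(G)-\dim G$ of Tossici and Vistoli \cite{TV}. Away from characteristic $p$, the computation for split simple groups was recently completed by Gu, Ofek and Yu \cite{GOY}, with lower bounds coming from centralizers. Corollary~\ref{cor.centralizer} gives a bound of that kind in characteristic $p$.

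Sections~\ref{sect.prelim}--\ref{sect.general} contain the proof of Theorem~\ref{thm.general}. The specialization along a chain of divisors in Section~\ref{sect.reduction} is adapted from \cite[Section 8]{RS}. For another use of characteristic numbers in the study of essential $p$-dimension, see \cite{Ha}. In Section~\ref{sect.unipotent} we combine induction on a central series, as in \cite{TV}, and wild ramification, as in \cite{RV}, with purely inseparable descent. Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}, with the help of two theorems of Karpenko and Merkurjev \cite{KM}. The last two sections contain applications.

\section{Preliminaries}\label{sect.prelim}

From now on all fields have characteristic $p$. An algebraic group is an affine group scheme of finite type over a field. Stabilizers are scheme-theoretic, and torsors are taken in the fppf topology. Varieties are integral, but need not be geometrically integral. For a $G$-torsor $\xi$ over a field $L/k$, the number $\ed(\xi;p)$ is the least transcendence degree over $k$ of a field to which $\xi$ descends after a finite extension of $L$ of degree prime to $p$. Its maximum over all $L$ and $\xi$ is $\ed(G;p)$, and it is enough to let $L$ range over $p$-closed fields. We set
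\[ \df(G)=\dim\Lie(G)-\dim G. \]

A $p$-closed field $L$ has the following well-known properties.
\begin{itemize}
\item[(P1)] $L$ is infinite, and the support of a zero-cycle of degree prime to $p$ contains an $L$-point.
\item[(P2)] If an $L$-variety has a smooth $L$-point, then its $L$-points are dense.
\item[(P3)] A subfield which is algebraically closed in $L$ is $p$-closed.
\end{itemize}
To see (P2), join the point to a given dense open subset by a curve which is smooth at the point. On the regular projective model of the curve, the point is linearly equivalent to a divisor supported over the open subset, and (P1) applies.

\begin{lem}\label{lem.dense}
Let $\xi$ be a $G$-torsor over a $p$-closed field $L$, and $X$ be an $L$-variety whose $L$-points are dense. Then $\ed(\xi;p)\leqslant\ed(\xi_{L(X)};p)$.
\end{lem}

\begin{proof}
Suppose that $E/L(X)$ has degree prime to $p$ and that $\xi_E$ descends to a finitely generated subfield $E_0$. After shrinking $X$, we obtain a finite flat morphism $X'\to X$ of degree prime to $p$, a $k$-variety $X_0$ with function field $E_0$, and a morphism $X'\to X_0$ such that $\xi_{X'}$ is pulled back from $X_0$. An $L$-point of $X$ lifts to $X'$ by (P1), and $\xi$ descends to the residue field of its image in $X_0$.
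\end{proof}

Fix an embedding $G\subset\GL_n$. Let $B=T_n\ltimes U_n$ be the group of upper triangular matrices, and put $M=\GL_n/G$. The $G$-torsors over $L$ correspond to the $\GL_n(L)$-orbits in $M(L)$, and $\cB G=[M/\GL_n]$. By a \emph{$G$-stack} we mean a stack $\mc X=[X/\GL_n]$, where $X$ is a variety with a $\GL_n$-action and an equivariant morphism $X\to M$. We say that $\mc X$ is projective if this morphism is. Morphisms and rational maps of $G$-stacks are understood to be over $\cB G$.

Since $\GL_n$ is smooth and connected, its action lifts to normalizations, and it preserves the components of an invariant divisor and the domain of an equivariant rational map. We may therefore handle $G$-stacks as we would varieties, even when $G$ is not smooth. The degree of a morphism of $G$-stacks is that of the underlying morphism of varieties; it is $0$ unless the morphism is dominant and generically finite.

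For a $G$-torsor $\xi$ over $L$, put $\mc X_\xi=\mc X\times_{\cB G}\Spec L$. This is the fiber of $X\to M$ over a point representing $\xi$. Any two such fibers become isomorphic over a common field extension, and the generic one is a variety. We denote their common dimension by $e(\mc X)$.

A dense open substack of $\mc X$ is a gerbe over a $k$-variety. Its generic fiber $\mc G$, a gerbe over a field $\kappa$, is the \emph{generic gerbe} of $\mc X$. Note that every morphism $\Spec L\to\mc G\to\mc X$ is flat. We call $\mc X$ \emph{triangular} if it has a rational map to $[\Fl/G]=\cB G\times_{\cB \GL_n}\cB B$, that is, if the tautological vector bundle of rank $n$ has a complete flag over $\mc G$.

\begin{lem}\label{lem.gerbe}
Let $g\colon\mc X\dashrightarrow[\Fl/G]$ be a rational map of $G$-stacks.

\smallskip
(a) $\mc G=\cB S$ for a subgroup $S\subset B_\kappa$, and $\trdeg_k\kappa=e(\mc X)-\dim G+\dim S$.

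\smallskip
(b) Every line bundle on $\mc G$ is isomorphic to $g^*\mc L_\chi$, where $\mc L_\chi$ is the line bundle attached to some character $\chi$ of $B$.
\end{lem}

\begin{proof}
(a) The morphism $\mc G\to\cB B$ is representable, so $\mc G=[O/B_\kappa]$ for a homogeneous space $O$ of $B_\kappa$. By Rosenlicht's theorem \cite[Theorem 15.11]{Bo}, a homogeneous space of a split solvable group has a rational point. Let $S$ be the stabilizer of such a point. The formula follows from $e(\mc X)-\dim G=\dim\mc X=\trdeg_k\kappa-\dim S$.

(b) A character of $S$ is trivial on $S\cap U_n$. It thus factors through a subgroup of $T_n$, and extends to $B$.
\end{proof}

\section{Rigid stacks}\label{sect.rigid}

Let $\mc X$ be a projective $G$-stack. A \emph{characteristic number} of $\mc X$ is the intersection number on $\mc X_\xi$ of $e(\mc X)$ line bundles defined on $\mc X$. It does not depend on $\xi$. We say that a projective $G$-stack $\mc Z$ is \emph{rigid} if
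\begin{itemize}
\item[(R1)] some characteristic number of $\mc Z$ is prime to $p$, and
\item[(R2)] whenever $f,g\colon\mc T\to\mc Z$ are morphisms of $G$-stacks and $\deg f$ is prime to $p$, so is $\deg g$.
\end{itemize}
It suffices to check (R2) for the two projections of a closed substack $\mc T\subset\mc Z\times_{\cB G}\mc Z$, because we can replace $\mc T$ by the closure of its image.

\begin{lem}\label{lem.lift}
Assume (R1), and let $\xi$ be a $G$-torsor over a $p$-closed field $L$. Then the $L$-points are dense in some irreducible component of $\mc Z_\xi$.
\end{lem}

\begin{proof}
By multilinearity, some intersection number of very ample line bundles on $\mc Z_\xi$ is prime to $p$. General sections of these bundles cut out a zero-cycle of degree prime to $p$ inside any given dense open subset. By (P1), every dense open subset of $\mc Z_\xi$ has an $L$-point.
\end{proof}

\begin{prop}\label{prop.rigid}
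If $Z\subset\Fl$ is minimal, then $\mc Z=[Z/G]$ is rigid.
\end{prop}

\begin{proof}
The ring $\CH(\Fl)$ is generated by the classes $c_1(\mc L_\chi)$, and its intersection pairing is unimodular. Hence a cycle class is divisible by $p$ if and only if all its intersection numbers with the $\mc L_\chi$ are. In particular, (R1) holds.

Let $\mc T$ be a projective $G$-stack with $e(\mc T)\leqslant\dim Z$, and $g\colon\mc T\to[\Fl/G]$ be a morphism. We prove the following by induction on $e(\mc T)$.
\begin{itemize}
\item[(i)] Every characteristic number of $\mc T$ is congruent modulo $p$ to one formed from bundles $g^*\mc L_\chi$.
\item[(ii)] If $e(\mc T)<\dim Z$, then every characteristic number of $\mc T$ is divisible by $p$.
\end{itemize}
Let $\mc L$ be a line bundle on $\mc T$. By Lemma~\ref{lem.gerbe}(b), $\mc L\otimes g^*\mc L_\chi^{-1}$ has a non-zero rational section for some $\chi$. Replacing $\mc L$ by $g^*\mc L_\chi$ therefore changes a characteristic number by an integral combination of characteristic numbers of prime divisors of $\mc T$. These are divisible by $p$, by (ii) in the preceding dimension. This proves (i), which is vacuous if $e(\mc T)=0$. By the projection formula, a number formed from the $g^*\mc L_\chi$ is either zero or a multiple of the corresponding number of $g(\mc T)$. So (ii) follows from (i) and the minimality of $Z$.

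Now let $\mc T\subset \mc Z\times_{\cB G}\mc Z$ have projections $f$ and $g$, with $\deg f$ prime to $p$. Pulling back line bundles by $f$, we find a characteristic number of $\mc T$ which is prime to $p$. By (i), it is congruent to a multiple of $\deg g$. This proves (R2).
\end{proof}

\section{Reduction to the generic stabilizer}\label{sect.reduction}

\begin{prop}\label{prop.reduction}
Let $\mc Z$ be a rigid triangular $G$-stack, with generic gerbe $\mc G=\cB S$ over $\kappa$. Then
\[ \ed_k(G;p)=\trdeg_k\kappa+\ed_\kappa(S;p). \]
\end{prop}

\begin{proof}
Let $\xi$ be a $G$-torsor over a $p$-closed field $L$, and let $X$ be the reduced component of $\mc Z_\xi$ given by Lemma~\ref{lem.lift}. The morphism $\mc Z_\xi\to\mc Z$ is flat, so it takes the generic point of $X$ into $\mc G$. Thus $\xi_{L(X)}$ comes from an embedding $\kappa\to L(X)$ and an $S$-torsor over $L(X)$. Lemma~\ref{lem.dense} now gives $\ed(\xi;p)\leqslant\trdeg_k\kappa+\ed_\kappa(S;p)$. We prove the opposite inequality in three steps.

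\smallskip
{\bf Step 1.} Let $\mc W_0\subset\mc Z$ be a normal dense open substack on which the tautological bundle $\mc E$ has a complete flag. Put $m=n^2$ and choose a complete flag of subbundles
\[ \mc W_0\subset\mc W_1\subset\dots\subset\mc W_m=\mc E^{\oplus n}, \]
starting with the zero section. We regard their total spaces as $G$-stacks. The frame bundle of $\mc E$ is a variety, and it is open and dense in $\mc W_m$. Let $K_1$ be its function field and $\xi$ be the induced $G$-torsor over $K_1$.

Over some extension $K_2/K_1$ of degree prime to $p$, the torsor $\xi$ descends to a torsor $\xi_0$ over a finitely generated field $K_0$ with $\trdeg_kK_0\leqslant\ed(G;p)$. By Lemma~\ref{lem.lift}, after enlarging $K_0$ and $K_2$ by extensions of degree prime to $p$, we may lift $\xi_0$ to $\mc Z(K_0)$. Let $\mc X_m$ be the normalization of $\mc W_m$ in $K_2$. The composition
\begin{equation}\label{e.factor}
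\Spec K_2\longrightarrow\Spec K_0\longrightarrow\mc Z
\end{equation}
defines a rational map of $G$-stacks $g_m\colon\mc X_m\dashrightarrow\mc Z$.

Suppose that we have a normal $G$-stack $\mc X_j$, finite of degree prime to $p$ over $\mc W_j$, and a rational map $g_j\colon\mc X_j\dashrightarrow\mc Z$, where $j\geqslant1$. The formula $\deg=\sum e_if_i$ shows that some prime divisor $\mc D_j\subset\mc X_j$ has degree prime to $p$ over $\mc W_{j-1}$. Since $\mc Z$ is projective, $g_j$ is defined at the generic point of $\mc D_j$. Let $\mc X_{j-1}$ be the normalization of $\mc D_j$, and $g_{j-1}$ be the induced rational map. In the end we obtain $\mc X_0$, which has degree prime to $p$ over $\mc W_0\subset\mc Z$. By (R2), $\deg g_0$ is prime to $p$.

\smallskip
{\bf Step 2.} Let $L$ be $p$-closed and $\tau\in\mc G(L)$. We claim that each $g_j$ is dominant and generically smooth, and that for every dense open substack $\mc U$ of the domain of $g_j$, the fiber $\mc U_\tau$ of $g_j$ over $\tau$ has an $L$-point.

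The degree of $g_0$ is prime to the characteristic, so $g_0$ is generically \'etale. For $j=0$ the scheme $\mc U_\tau$ is finite of degree $\deg g_0$, and (P1) applies.

Let $j\geqslant1$. By induction, the domain of $g_j$ contains an open substack $\mc V$ such that $\mc D=\mc D_j\cap\mc V$ is a non-empty normal Cartier divisor, smooth over $\mc Z$. Moreover, $\mc D_\tau$ has an $L$-point $x$. As $\tau\colon\Spec L\to\mc Z$ is flat, $\mc D_\tau$ is a Cartier divisor in $\mc V_\tau$. It is smooth, so $\mc V_\tau$ is smooth at $x$. In particular, $g_j$ is dominant and generically smooth. Flatness also shows that $(\mc U\cap\mc V)_\tau$ is dense in $\mc V_\tau$. It has an $L$-point by (P2), and the claim follows.

\smallskip
{\bf Step 3.} By \eqref{e.factor}, on some dense open substack of $\mc X_m$ the map $g_m$ factors through a $k$-variety $X_0$ with function field $K_0$. Let $\tau$ be an $S$-torsor over a $p$-closed field $L/\kappa$. By Step 2, $\tau$ lifts to an $L$-point of $X_0$. Hence, as an object of $\mc G$, it descends to the residue field $L_0\subset L$ of a point of $X_0$. In particular, $\kappa\subset L_0$, and
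\[ \trdeg_k\kappa+\ed_\kappa(\tau;p)\leqslant\trdeg_kL_0\leqslant\dim X_0\leqslant\ed_k(G;p).\qedhere \]
\end{proof}

\begin{rmk}\label{rmk.specialize}
The construction of $\mc X_0$ and $g_0$ in Step 1 also proves the following. Let $\mc Y$ be a triangular $G$-stack. Let $\mc Z'$ be a stack, projective over $\cB G$, to which every $G$-torsor over a $p$-closed field lifts. Then there is a $G$-stack $\mc T$ with a morphism $\mc T\to\mc Y$ of degree prime to $p$ and a morphism $\mc T\to\mc Z'$ over $\cB G$.
\end{rmk}

\section{Unipotent groups}\label{sect.unipotent}

Let $H$ be an algebraic group over a field $\kappa$, and $\xi$ be an $H$-torsor over a finitely generated extension $E/\kappa$. Denote by $\Der(\xi)$ the set of $\kappa$-derivations of $E$ which extend to $H$-invariant derivations of the coordinate ring $\mc O(\xi)$. It is an $E$-subspace of $\Der_\kappa(E)$, closed under brackets and $p$th powers. Part (b) of the next lemma is the bound of Tossici and Vistoli \cite{TV}, in the form that we need.

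\begin{lem}\label{lem.der}
(a) $\Der(\xi)$ has codimension at most $\df(H)$ in $\Der_\kappa(E)$.

\smallskip
(b) $\ed(H;p)\geqslant\df(H)$.

\smallskip
(c) If $N\subset H$ is a central subgroup isomorphic to $\Ga$, $\alpha_p$ or $\Z/p$, then every $H/N$-torsor over a field lifts to $H$, and $\df(H/N)\leqslant\df(H)$.
\end{lem}

\begin{proof}
(a) Embed $H$ in some $\GL_s$, put $Y=\GL_s/H$, and represent $\xi$ by $y\in Y(E)$. A derivation $\partial$ gives a tangent vector $\partial y\in T_yY$. It lies in $\Der(\xi)$ if and only if the first order deformation of $\xi$ along $\partial$ is trivial, that is, if and only if $\partial y$ lies in the image of $\mathfrak{gl}_s(E)\to T_yY$. The kernel of this map is the Lie algebra of a form of $H$, so its cokernel has dimension $\df(H)$.

(b) Let $y$ be the generic point of $Y$, and let $E/\kappa(Y)$ have degree prime to $p$. This extension is separable, so $\partial\mapsto\partial y$ is bijective, and the codimension in (a) is exactly $\df(H)$. If $\xi$ descends to $E_0\subset E$, then $\Der(\xi)$ contains $\Der_{E_0}(E)$, whose dimension is at least $\dim Y-\trdeg_\kappa E_0$. Hence $\trdeg_\kappa E_0\geqslant\df(H)$.

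(c) Torsors lift because $H^2(E,N)=0$ for every field $E$. Choose an $H/N$-torsor $\xi'$ with $\Der(\xi')$ of codimension $\df(H/N)$, as in (b), and lift it to $\xi$. Then $\Der(\xi)\subset\Der(\xi')$, and (a) applies.
\end{proof}

\begin{lem}\label{lem.descent}
Let $U$ be a unipotent group over $\kappa$, and $\xi$ be a $U$-torsor over a finitely generated field $E_0$ with $\trdeg_\kappa E_0>\df(U)$. Then $\xi$ descends to a subfield $E_1\supset\kappa$ such that $E_0/E_1$ is purely inseparable of degree $p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.der}(a), $\Der(\xi)\neq0$. By Jacobson's correspondence \cite[Section 8.16]{Ja}, $\Der(\xi)$ is the space of all derivations of $E_0$ over some proper subfield containing $\kappa E_0^p$. Enlarge this subfield to a field $E_1$ with $[E_0:E_1]=p$, and write $E_0=E_1(\gamma)$. Then $d/d\gamma$ extends to an invariant derivation $D$ of $\mc O(\xi)$.

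The invariant derivation $\psi=D^p$ is $E_0$-linear. It thus belongs to the Lie algebra of the unipotent group $\operatorname{Aut}_U(\xi)$, and $\psi^{p^i}=0$ for some $i$. Since $\psi$ commutes with $D$ and $\gamma$, Jacobson's formula for the $p$th power of a sum gives
\[ (D+\gamma^{p-1}\psi)^p=\psi+\gamma^{p(p-1)}\psi^p+(p-1)!\,\psi=\gamma^{p(p-1)}\psi^p. \]
After $i$ such modifications of $D$ we have $D^p=0$. Together with $D\gamma=1$, this implies that $\mc O(\xi)=\mc O(\xi)^D\otimes_{E_1}E_0$. By faithfully flat descent, $\Spec\mc O(\xi)^D$ is a $U$-torsor over $E_1$.
\end{proof}

\begin{prop}\label{prop.unipotent}
Let $U$ be a unipotent group over a $p$-closed field $\kappa$. Then $\ed(U;p)\leqslant\df(U)+1$.
\end{prop}

\begin{proof}
Let $\xi$ be a $U$-torsor over a $p$-closed field $L/\kappa$. Fix $d\geqslant\df(U)$ and put $R=\kappa(t_0,\dots,t_d)$. For a field $\kappa\subset E_0\subset R$, let $LE_0$ be the compositum in $L(t_0,\dots,t_d)$. For a $U$-torsor $\xi_0$ over $E_0$, let $I(\xi_0)$ be the $LE_0$-scheme of isomorphisms between $\xi$ and $\xi_0$.

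\smallskip
{\bf Claim:} One can choose $E_0$ and $\xi_0$, with $[R:E_0]<\infty$, so that $I(\xi_0)$ is integral and its function field $E$ has a discrete valuation $v$ with the following properties. It is trivial on $L$ and non-trivial on $E_0$, and its residue field is purely transcendental over $L$, of transcendence degree $\trdeg_LE-1$.

\smallskip
Such a valuation is divisorial: it is defined by a prime divisor on a normal $L$-variety $X$ with function field $E$. This divisor is rational and generically Cartier, so it contains a smooth $L$-point of $X$. Since $\xi_E$ descends to $E_0$, property (P2) and Lemma~\ref{lem.dense} give $\ed(\xi;p)\leqslant d+1$. It thus remains to prove the claim.

The group $U$ has a central series whose quotients embed in $\Ga$. As the absolute Galois group of $\kappa$ is a pro-$p$ group, we can refine it to a central series with quotients $\Ga$, $\alpha_p$ and $\Z/p$. We argue by induction on its length. If $U=1$, take $E_0=R$ and the $t_0$-adic valuation. Otherwise, let $N$ be the smallest non-trivial term. By Lemma~\ref{lem.der}(c), the induction hypothesis applies to $U/N$, the image of $\xi$, and the same $d$. Let $E_0$, $\xi_0'$, $E$ and $v$ be the resulting data.

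If $N=\Ga$, lift $\xi'_0$ to a $U$-torsor $\xi_0$. Then $I(\xi_0)\to I(\xi_0')$ is a $\Ga$-torsor, so $I(\xi_0)$ is integral, with function field $E(w)$ for a variable $w$. The Gauss extension of $v$ has the required properties.

Now let $N$ be the kernel of $f(w)=w^p-\theta w$ on $\Ga$, where $\theta\in\{0,1\}$. By Lemma~\ref{lem.descent}, $\xi_0'$ descends to a torsor $\xi_1'$ over a proper subfield $E_1$, with $E_0=E_1(\gamma)$ and $\gamma^p\in E_1$. The scheme $I(\xi_0')$ is the base change of $I(\xi_1')$ along the extension $LE_0/LE_1$, which has degree $p$. Hence $I(\xi_1')$ is integral, and its function field $E'$ satisfies $E=E'(\gamma)$ and $[E:E']=p$.

The restriction of $v$ to $E'$ is divisorial, so the valuation ring of $E$ is finite over that of $E'$. Consequently $E'$ is closed in $E$, and we can choose $u\in E'$ so that $\beta=\gamma-u$ has the largest possible value. There are then two possibilities:
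\begin{itemize}
\item[(i)] $v(\beta)\notin v(E'^\times)$, and $E$ and $E'$ have the same residue field;
\item[(ii)] $v(\beta)=v(b)$ for some $b\in E'$, and the residue of $\beta/b$ generates the residue field of $E$, which has degree $p$ over that of $E'$.
\end{itemize}

Lift $\xi_1'$ to a $U$-torsor $\xi_1$ over $E_1$. The generic fiber of the $N$-torsor $I(\xi_1)\to I(\xi'_1)$ has an equation $f(w)=a$ with $a\in E'$. Changing the lift by a class in $H^1(E_1,N)=E_1/f(E_1)$, we can add to $a$ any element of $E_1$. We add $(s\gamma)^p$, where $s\in E_1$ and $v(s)\ll0$. In terms of $z=w-su$, the new equation reads
\begin{equation}\label{e.wild}
z^p-\theta z=(s\beta)^p+\theta su+a .
\end{equation}
For $v(s)\ll0$, the value of $(s\beta)^p$ is negative and smaller than the values of $\theta su$ and $a$. Extend $v$ to an algebraic closure of $E$, and let $z$ be a root of \eqref{e.wild}. Then $z/(s\beta)$ is a unit with residue $1$. In case (i), it follows that $E'(z)/E'$ has ramification index $p$. In case (ii), the residue field of $E'(z)$ contains the residue of $z/(sb)$, which equals that of $\beta/b$. In both cases $[E'(z):E']=p$, and $E'(z)$ has the same residue field as $E$.

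So for the new lift $\xi_1$, the flat morphism $I(\xi_1)\to I(\xi_1')$ has generic fiber $\Spec E'(z)$. Hence $I(\xi_1)$ is integral, and $E_1$, $\xi_1$ and $v|_{E'(z)}$ satisfy the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm.general}}\label{sect.general}

\begin{prop}\label{prop.triangular}
Let $S\subset B$ be a subgroup over a field $\kappa$, and $U=S\cap U_n$. Then $\ed(S;p)=\df(S)+\eps$, where $\eps\in\{0,1\}$. If $U=1$, then $\eps=0$. If $U$ is \'etale and non-trivial, then $\eps=1$.
\end{prop}

\begin{proof}
We have $\eps\geqslant0$ by Lemma~\ref{lem.der}(b). Put $D=S/U\subset T_n$. Over an algebraic closure $\overline\kappa$ we have $S\simeq U\rtimes D$ \cite[Theorem 16.26]{Mi}, so $\df(S)=\df(U)+\df(D)$.

An $S$-torsor over a $p$-closed field $L$ is given by the $B(L)$-orbit of a point $x\in(B/S)(L)$. The image $y$ of $x$ in $T_n/D$ represents the induced $D$-torsor. Write $D$ as a product of groups $\Gm$ and $\mu_q$. Only the factors $\mu_q$ with $p\mid q$ have non-trivial torsors over $L$, and there are $\df(D)$ of them. After moving $x$ by $T_n(L)$, we may therefore assume that $y$ is defined over a subfield $L_1$ with $\trdeg_\kappa L_1\leqslant\df(D)$. By (P3), we may take $L_1$ to be $p$-closed.

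The fiber of $B/S\to T_n/D$ over $y$ is homogeneous under $U_n$, so it has an $L_1$-point. It is thus isomorphic to $U_n/U_1$, where $U_1$ is a form of $U$ over $L_1$. Apply Proposition~\ref{prop.unipotent} to $U_1$. It shows that $x$ can be moved by $U_n(L)$ to a point defined over a field of transcendence degree at most $\df(U)+1$ over $L_1$. Hence $\eps\leqslant1$. If $U=1$, then $x$ can be moved to an $L_1$-point, and $\eps=0$.

Finally, let $U$ be \'etale and non-trivial. Then $S_{\overline\kappa}$ contains $H=\mu_p^r\times\Z/p$, where $r=\dim\Lie(S)$, and
\[ \ed(S;p)+\dim S\geqslant\ed_{\overline\kappa}(H;p) \]
by \cite[Corollary 4.3]{Me09}. The right hand side is at least $r+1$, by a standard argument; cf.\ \cite[Section 3]{To}. An $H$-torsor $(a_1,\dots,a_r,b)$ over $E$ has as an invariant the symbol $\{a_1,\dots,a_r,b]\in H^{r+1}(E,\Z/p(r))$. For independent variables this symbol is non-zero \cite{Iz}, and by transfer it stays non-zero over extensions of degree prime to $p$. On the other hand, $H^{r+1}(E,\Z/p(r))=0$ if $\trdeg_{\overline\kappa}E\leqslant r$ \cite[Section 3]{KK}. Thus $\eps=1$.
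\end{proof}

Let $\mc Z$ be any rigid triangular $G$-stack, with generic gerbe $\cB S$. Combining Lemma~\ref{lem.gerbe}(a) with Propositions~\ref{prop.reduction} and~\ref{prop.triangular}, we obtain
\begin{equation}\label{e.formula}
\begin{split}
\ed_k(G;p)&=e(\mc Z)-\dim G+\dim S+\ed_\kappa(S;p)\\
&=e(\mc Z)-\dim G+\dim\Lie(S)+\eps,
\end{split}
\end{equation}
with $\eps$ as in Proposition~\ref{prop.triangular}. By Proposition~\ref{prop.rigid}, this applies to $\mc Z=[Z/G]$ for a minimal $Z\subset\Fl$. Theorem~\ref{thm.general} follows. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

We first recall two results of Karpenko and Merkurjev, both valid in any characteristic. Let $A\simeq\mu_p^r$ be a central subgroup of an algebraic group $H$. For a character $\chi$ of $A$, let $n(\chi)$ be the greatest common divisor of the dimensions of the representations of $H$ on which $A$ acts by $\chi$. Let $\ind(H,A)$ be the minimum of $\sum n(\chi_i)$ over the bases $\chi_1,\dots,\chi_r$ of the character group of $A$.
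\begin{itemize}
\item[(K1)] There is an $H/A$-torsor $\zeta$ over a field $K/k$ such that, for every $\chi$, the image $\beta(\chi)$ of $\zeta$ under $H^1(K,H/A)\to H^2(K,A)\xrightarrow{\chi}\operatorname{Br}(K)$ has index $n(\chi)$. See \cite[Theorem 4.4, Remark 4.5]{KM} and \cite[Theorem 6.1]{Me13}.
\item[(K2)] Let $\chi_1,\dots,\chi_r$ be a basis attaining the minimum, and $X$ be the product of the Severi--Brauer varieties of the division algebras with classes $\beta(\chi_i)$. Then $X$ is $p$-incompressible: no proper closed subvariety of $X$ has a point over a $p$-closure of $K(X)$.
\end{itemize}
Statement (K2) is \cite[Theorem 2.1]{KM}, applied to the image of $\beta$. Indeed, that theorem computes the canonical $p$-dimension of $X$ as the minimum of $\sum(\ind a_i-1)$ over the bases $(a_i)$ of this image. Lifting such a basis and completing it by a basis of $\ker\beta$, we see that the minimum is at least $\ind(H,A)-r=\dim X$.

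\smallskip
For the rest of this section, $k$, $G$ and $V$ are as in Theorem~\ref{thm.main}. The next two lemmas are characteristic $p$ counterparts of results in \cite[Section 4]{LMMR2}.

\begin{lem}\label{lem.irreducible}
The dimension of an irreducible representation $W$ of $G$ is a power of $p$.
\end{lem}

\begin{proof}
First let $k$ be algebraically closed. The stabilizer of a weight of $T$ acts on the projectivized weight space through a finite $p$-group. In characteristic $p$ such a group fixes a point. The translates of the corresponding line span $W$, so $\dim W$ is the size of an $F$-orbit of weights.

In general, the algebra of operators generated by $G$ on $W$ is a matrix algebra $M_a(\Delta)$, where $\Delta$ is a division algebra of some degree $b$ over its center $k'$. The composition factors of $W_{\overline k}$ have dimension $ab$. So $a$, $b$ and $[k':k]$ are powers of $p$, and so is $\dim W=ab^2[k':k]$.
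\end{proof}

Let $\Lambda$ be the character group of $T$ over a separable closure $k_s$. The pro-$p$ group $F(k_s)\rtimes\operatorname{Gal}(k_s/k)$ acts on $\Lambda$. The coinvariants of $\Lambda/p\Lambda$ form the character group of a subgroup $A\simeq\mu_p^r$ of $T$, which is central in $G$.

\begin{lem}\label{lem.V}
We have $V=V_1\oplus\dots\oplus V_r$, where $A$ acts on $V_i$ by a character $\chi_i$, the dimension of $V_i$ is $n_i=n(\chi_i)$, and $\chi_1,\dots,\chi_r$ is a basis with $\sum n_i=\ind(G,A)$.
\end{lem}

\begin{proof}
The Lie algebra of $G$ acts faithfully on a representation if and only if the weights span $\Lambda/p\Lambda$. By Nakayama's lemma, this happens if and only if they span the coinvariants, that is, $A$ acts faithfully. By Lemma~\ref{lem.irreducible}, each $n(\chi)$ is itself the dimension of a representation on which $A$ acts by $\chi$. It remains to decompose $V$ into eigenspaces of $A$ and use the minimality of $\dim V$.
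\end{proof}

The kernel $N$ of the action of $T$ on $V$ is finite of order prime to $p$, and $T/N$ acts generically freely. Hence $S_V$ is an extension of a subgroup of $F$ by $N$; in particular, it is finite and \'etale. Over a $p$-closed field $L$, the twisted forms of $N$ have trivial $H^1$ and $H^2$, so $H^1(L,G)\to H^1(L,G/N)$ is bijective. In view of (P3), $\ed(G;p)=\ed(G/N;p)$. Moreover, $\lambda(G/N)=\dim V$. We may therefore replace $G$ by $G/N$ and assume that $S_V$ is an \'etale $p$-group.

\begin{prop}\label{prop.P}
Let $P=\mathbb P(V_1)\times\dots\times\mathbb P(V_r)$. The $G$-stack $[P/G]$ is rigid and triangular.
\end{prop}

\begin{proof}
The line bundles $\mc O_i(1)$ have an intersection number equal to $1$, so (R1) holds.

To prove (R2), apply (K1) and (K2) to $H=G$. The twist of $P$ by $\zeta$ is the variety $X$ of (K2). Since $A$ acts trivially on $P\times P$, any $G$-invariant closed subscheme of $P\times P$ can be twisted by $\zeta$. It thus suffices to show that the degrees of the two projections of a cycle of dimension $\dim X$ on $X\times X$ agree modulo $p$, up to sign.

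Over $K(X)$, the variety $X$ becomes a product $\overline X$ of projective spaces. The class of a proper closed subvariety $X'\subset X$ vanishes in $\CH(\overline X)/p$. Otherwise, intersecting with hyperplanes would produce a zero-cycle of degree prime to $p$ on $X'_{K(X)}$, contrary to (K2). Now the first projection $X\times X\to X$ is the product of the projective bundles attached to the twists of $V_i\otimes\mc O_i(1)$. Their tautological classes become $y_i-x_i$ on $\overline X\times\overline X$, where $x_i$ and $y_i$ are the hyperplane classes of the two factors. By the projective bundle theorem, the image of $\CH(X\times X)$ in $\CH(\overline X\times\overline X)/p$ is spanned by the products $\prod(y_i-x_i)^{a_i}$ with $a_i<n_i$. The only one of codimension $\dim X$ is $\prod(y_i-x_i)^{n_i-1}$, and its projections have degrees $\pm1$. This proves (R2).

Let $\mc G$ be the generic gerbe of $[P/G]$. Its inertia group acts on the lines $\mc O_i(-1)$ by a homomorphism to $\Gm^r$. The kernel is a form of $S_V$, hence is unipotent. In any non-zero vector bundle on $\mc G$, the invariants of this kernel form a non-zero subbundle, on which the inertia group acts through a subgroup of $\Gm^r$. After tensoring with a suitable monomial in the $\mc O_i(1)$, this subbundle has a non-zero global section. So every non-zero vector bundle on $\mc G$ contains a line bundle, and $[P/G]$ is triangular.
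\end{proof}

Write $\mc G=\cB S$, as in Lemma~\ref{lem.gerbe}. The largest unipotent subgroup $U$ of $S$ is the kernel of $S\to\Gm^r$, which is a form of $S_V$. As $U$ is \'etale and $A\subset S$, we have $\dim\Lie(S)=r$. Also, $\dim P=\lambda(G)-r$. Formula \eqref{e.formula} becomes
\[ \ed(G;p)=\lambda(G)-\dim G+\eps, \]
where $\eps=0$ if $S_V=1$ and $\eps=1$ otherwise. This proves Theorem~\ref{thm.main}(b).

For part (a), note that $\Lie(G)$ acts faithfully on a $p$-generically free representation, so $\rho(G)\geqslant\lambda(G)$. If equality holds, we can take $V$ to be $p$-generically free, and $\eps=0$. If not, then $p$ divides $|S_V|$, and $\eps=1$. \qed

\section{Centralizers}\label{sect.centralizers}

One can often estimate the number in Theorem~\ref{thm.general}(b) without knowing $Z$. The following corollary should be compared with \cite[Proposition 4.1 and Conjecture 4.7]{GOY}, where the characteristic is different from $p$.

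\begin{cor}\label{cor.centralizer}
Let $G$ be a smooth algebraic group over a field of characteristic $p$, let $A\simeq\mu_p^r$ be a subgroup, and let $H$ be its centralizer. Suppose that every $G$-torsor over a $p$-closed field admits reduction of structure to $H$. Then
\[ \ed(G;p)\geqslant\ind(H,A)-\dim H. \]
Equality holds if $H$ has a generically free representation of dimension $\ind(H,A)$.
\end{cor}

\begin{proof}
The group $H$ is smooth, and $\Lie(H)=\Lie(G)^A$. Let $Z\subset\Fl$ be minimal for $G$. Let $Y$ be the product of the complete flag varieties of the eigenspaces of $A$ in $k^n$. Every component of $\Fl^A$ is $H$-equivariantly isomorphic to $Y$. Remark~\ref{rmk.specialize}, applied to $H$, gives an integral closed substack $[\Gamma/H]\subset[(Y\times Z)/H]$ of degree prime to $p$ over $[Y/H]$. The projection $\Gamma\to Y$ is generically \'etale and $A$ is infinitesimal, so $A$ acts trivially on $\Gamma$. Hence the image $Z'$ of $\Gamma$ in $Z$ lies in $Z^A$.

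If a twist of $Y$ over a $p$-closed field is split, then the corresponding twists of $\Gamma$ and $Z'$ have rational points, by (P1). We use this twice.

First, twist by the torsor $\zeta$ of (K1) and pass to a $p$-closure $L$ of $K(X)$. We obtain a point of the twist of $Z'$ whose residue field $L_0$ lies in $L$. Since $Z'\subset\Fl^A$ and $A$ acts faithfully on $k^n$, the field $L_0$ splits every $\beta(\chi)$. So $X$ has an $L_0$-point, and (K2) gives
\[ \dim Z'\geqslant\trdeg_KL_0\geqslant\dim X=\ind(H,A)-r. \]

Second, twist by $H$-torsors. By our hypothesis, every $G$-torsor over a $p$-closed field lifts to $[\overline{G\cdot Z'}/G]$. Remark~\ref{rmk.specialize}, with $\mc Y=[Z/G]$, and (R2) now show that $G\cdot Z'$ is dense in $Z$.

The scheme $Z$ is generically smooth, for otherwise the multiplicities of its geometric components would be divisible by $p$. We can thus find a geometric point $z$ of $Z'$ at which $Z$ is smooth and the stabilizer has a Lie algebra of dimension $\dim\Lie(S)$. By Theorem~\ref{thm.general}(b), $\ed(G;p)$ is at least the dimension of the cokernel of $\Lie(G)\to T_zZ$. This map is $A$-equivariant and kills $\Lie(A)$. Taking $A$-invariants, we obtain
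\[ \ed(G;p)\geqslant\dim(T_zZ)^A-(\dim H-r)\geqslant\dim Z'+r-\dim H, \]
and the inequality follows. The last assertion holds because $\ed(G;p)\leqslant\ed(H;p)\leqslant\dim W-\dim H$ for every generically free representation $W$ of $H$.
\end{proof}

\section{Normalizers of maximal tori}\label{sect.normalizers}

Let $N$ be the normalizer of a split maximal torus $T$ in a split reductive group over a field of characteristic $p$. Let $\Lambda$ be the character lattice of $T$, and $W_p$ be a Sylow $p$-subgroup of the Weyl group. In other characteristics, $\ed(N;p)$ was computed for simple groups in \cite{MR}, \cite{Mac} and \cite{RS}. As in those papers, consider a $W_p$-invariant subset $\Delta\subset\Lambda$ which spans $\Lambda/p\Lambda$ and has the least possible cardinality.

\begin{thm}\label{thm.normalizer}
We have $\ed(N;p)=|\Delta|-\dim T+\eps$, where $\eps=0$ if $W_p$ acts faithfully on the lattice $R=\ker(\Z[\Delta]\to\Lambda)$, and $\eps=1$ otherwise.
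\end{thm}

\begin{proof}
We may assume that the base field is $p$-closed and replace $N$ by the preimage $G$ of $W_p$. This group is defined over $\mathbb F_p$, and $T(\mathbb F_p)$ has order prime to $p$, so $G\simeq T\rtimes W_p$. Let $V$ have a basis indexed by $\Delta$, on which $T$ acts by the corresponding weights and $W_p$ by permutations. Counting weights shows that $\lambda(G)=\dim V$. The quotient of the dense torus $\Gm^\Delta\subset V$ by $T$ is the torus with character lattice $R$. Hence the image of $S_V$ in $W_p$ is the kernel of the action on $R$, and Theorem~\ref{thm.main}(b) applies.
\end{proof}

The next corollary includes the two families treated in \cite[Section 9]{RS}. Away from characteristic $p$, the value for $\SL_n$ is $\lfloor n/p\rfloor$ or $\lfloor n/p\rfloor+1$, and the value for $\SO_{2n}$, with $n$ even and $p=2$, is $2n$.

\begin{cor}
Let the base field have characteristic $p$, and let $n\geqslant2$.

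\smallskip
(a) For $\SL_n$, the value of $\ed(N;p)$ is $0$ if $n<p$, is $2$ if $p$ divides $n$, and is $1$ otherwise.

\smallskip
(b) For $\SO_{2n}$, $\SO_{2n+1}$ and $\Sp_{2n}$, with $p=2$, we have $\ed(N;2)=n+1$.
\end{cor}

\begin{proof}
(a) Here $\Lambda=\Z^n/\Z(e_1+\dots+e_n)$. If $p\nmid n$, we may assume that $W_p$ fixes $e_n$, and take $\Delta=\{e_1,\dots,e_{n-1}\}$. Then $R=0$, so $\eps=0$ exactly when $W_p=1$, that is, when $n<p$. If $p\mid n$, then $W_p$ contains a product of $n/p$ disjoint $p$-cycles. Its trace on $\Lambda$ is $-1$, so it permutes no basis of $\Lambda\otimes\mathbb Q$. Hence $\Delta=\{e_1,\dots,e_n\}$ has the least possible cardinality. The action on $R\simeq\Z$ is trivial, so $\eps=1$.

(b) Here $\Lambda=\Z^n$, and $W_2$ contains the group of even sign changes. This group acts trivially on $\Lambda/2\Lambda$ and fixes no non-zero vector of $\Lambda$. An invariant set which spans $\Lambda/2\Lambda$ therefore has at least two elements in each of $n$ residue classes. So we may take $\Delta=\{\pm e_1,\dots,\pm e_n\}$. The lattice $R$ is spanned by the elements $[e_i]+[-e_i]$, which are fixed by sign changes. Thus $\eps=1$.
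\end{proof}

\end{document}
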